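\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\begin{document}

\title{Exact Intermediate Statistics from Detailed Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the theory of intermediate statistics which Acharya and Narayana Swamy based on an exchange phase $e^{i\pi\alpha}$ and on Detailed Balance. Their transcendental equation is shown to be a mean field approximation, which cannot come from any partition function with nonnegative weights. We obtain the exact partition function and distribution function at all energies and for all $0<\alpha\le1$. For rational $\alpha$ the distribution has a closed form and the gas has a Fermi sea. For irrational $\alpha$ we determine the sharp upper and lower growth laws of the occupation number in terms of one exponent $b$ of the continued fraction of $\alpha/2$. In every dimension, $PV/NT$ tends to 2 at low temperature if $b=0$, and has no limit if $b>0$.
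\end{abstract}

\section{Introduction}

We determine the equilibrium state and the thermodynamics of the particles introduced by Acharya and Narayana Swamy \cite{AS}. We keep their two assumptions: 1) each exchange of neighbouring particles multiplies an amplitude by a phase $f$, and 2) transitions between states obey Detailed Balance. We apply the second assumption to every configuration of the gas, whereas Ref.~\cite{AS} applies it to the average occupation numbers.

These particles are defined in any number of dimensions. They should be distinguished from the braid group anyons of the plane \cite{ASWZ}, and none of our results is claimed for the latter.

The main result of Ref.~\cite{AS} is a transcendental equation for the occupation number, solved by a series and a continued fraction. The partition problem and the thermodynamics were left there as open questions. The first approximant has the form of an older ansatz \cite{AS94}, which Niven and Grendar later obtained from a P\'olya urn \cite{NG}. Lavagno and Narayana Swamy \cite{LS} connected the same probabilities with a deformed oscillator algebra, but relied on that ansatz for the thermodynamics. Dai and Xie \cite{DX} pointed out that many deformed distributions are inaccurate because the average of a function of the occupation number is replaced by the function of the average. Their observation applies here as well. Distributions with a maximum occupation go back to Gentile \cite{Gentile}, and have recently been derived from fusion rules \cite{NMG}, with weights different from those below.

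To our knowledge the theory of Ref.~\cite{AS} has not been solved, and solving it is our purpose. The first step uses the known product form of reversible migration processes \cite{Kelly}. The main work lies in the degenerate regime, where the answer depends on the arithmetic of the statistics parameter. We treat every value of that parameter.

In Sec.~II we estimate the many particle probabilities at large occupation. Sec.~III derives the partition function. In Sec.~IV we find the distribution function and its growth, and compare it with the earlier equation. Sec.~V gives the equation of state, and Sec.~VI is a summary.

Let us fix the notation. Boltzmann's constant is 1, $\beta=1/T$, and
\begin{equation}
f=e^{i\pi\alpha},\quad 0<\alpha\le1,\qquad \theta=\alpha/2,\qquad x=\pi\theta,\qquad y=e^{\beta(\mu-E)} .
\end{equation}
We write $\|t\|$ for the distance from $t$ to the nearest integer, and $\ln^+t=\max(0,\ln t)$. If $\theta=p/q$ in lowest terms we put $m=q-1$. If $\theta$ is irrational we put $m=\infty$, and denote the convergents of its continued fraction by $p_k/q_k$. They satisfy $1=q_0<q_1<\cdots$ and
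\begin{equation}\label{cf}
\frac1{2q_{k+1}}<|q_k\theta-p_k|<\frac1{q_{k+1}} .
\end{equation}
The arithmetic will enter through the exponent
\begin{equation}\label{b}
b=\limsup_{k\to\infty}\frac{\ln q_{k+1}}{q_k},
\end{equation}
familiar from quasiperiodic Schr\"odinger operators \cite{AYZ}. It vanishes for almost every $\alpha$ and for all algebraic irrationals, but every value in $[0,\infty]$ occurs.

\section{Quantum Probabilities at Large Occupation}

The amplitude for $n$ particles to enter one state is $\sum_\sigma f^{{\rm inv}(\sigma)}$, where ${\rm inv}(\sigma)$ counts the inversions of the permutation $\sigma$. Inserting the particles one at a time, we find that this sum is $\prod_{j=1}^n(1+f+\cdots+f^{j-1})$. The relative probability of Ref.~\cite{AS} is therefore
\begin{equation}\label{Pn}
P^{(n)}=\frac1{n!}\,\frac{S_n^2}{(2\sin x)^{2n}},\qquad S_n=\prod_{j=1}^n|2\sin jx| ,
\end{equation}
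and we recover the enhancement factor found there,
\begin{equation}\label{F}
F(n)=\frac{P^{(n+1)}}{P^{(n)}}=\frac{\sin^2(n+1)x}{(n+1)\sin^2x}.
\end{equation}
We have $P^{(n)}>0$ precisely when $n\le m$, so these are the allowed occupations. For rational $\alpha$, $F(m)=0$.

In the rest of this section $\theta$ is irrational. The quantity $S_n$ is known as the Sudler product. Its exponential rate was studied in Ref.~\cite{DLPS}, and finer estimates can be found in Refs.~\cite{Lub,AB}. We need a form of the estimate that covers all irrationals, and we derive it directly. Put $L(t)=0$ for $0\le t\le1$ and
\begin{equation}\label{L}
L(t)=\left(\left\lceil \frac t{q_k}\right\rceil-1\right)\ln\frac{q_{k+1}}t\qquad (q_k<t\le q_{k+1}).
\end{equation}
This function is nonnegative, is continuous from the left, and vanishes at every $q_k$. Its only discontinuities are upward jumps at the points $lq_k<q_{k+1}$, $l\ge1$. The estimate is
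\begin{equation}\label{sudler}
\ln S_n=-L(t)+o(n)\qquad\text{uniformly for } n<t\le n+1 .
\end{equation}

To prove it, fix $0<\eta<1/2$ and write
\begin{equation}
\ln|2\sin\pi t|=h(t)-\ln^+(\eta/\|t\|).
\end{equation}
The left side has mean zero, so $h$ is a continuous periodic function of mean $2\eta$. By Weyl's equidistribution theorem, $\sum_{j\le n}h(j\theta)=2\eta n+o(n)$. It remains to sum $\ln^+(\eta/\|j\theta\|)$ over $j\le n$.

Choose $k$ with $q_k\le n<q_{k+1}$, and abbreviate $q=q_k$, $Q=q_{k+1}$, $\delta=|q\theta-p_k|$ and $a=\lfloor n/q\rfloor$. Since $q\to\infty$ with $n$, we may assume $q>1/\eta$. The multiples $j=lq$ have $\|j\theta\|=l\delta<1/q$. By Eq.~(\ref{cf}) and $\ln a!=a\ln(n/q)+O(a)$, they contribute
\begin{equation}
a\ln(\eta/\delta)-\ln a!=a\ln(Q/n)+O(a\ln q)=L(t)+o(n).
\end{equation}

For any other $j$, the number $r=q\|jp_k/q\|$ is a positive integer and
\begin{equation}
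\|j\theta\|\ge (r-j/Q)/q .
\end{equation}
Each value of $r$ comes from at most two residue classes modulo $q$, and each class has at most $2n/q$ members. Since $\sum_{l\ge1}\ln^+(A/l)\le A$ for $A>0$, the terms with $r\ge2$ contribute at most $(4n/q)\,\eta q=4\eta n$.

For $r=1$ we use $Q\ge n+1$ to bound each term by $\ln q+\ln[(n+1)/(n+1-j)]$. Within one class the numbers $n+1-j$ are at least $1,q,2q,\ldots$, so that class contributes at most
\begin{equation}
\frac{2n}q\ln q+\ln(n+1)+\frac{n+1}q=o(n).
\end{equation}
Altogether $|\ln S_n+L(t)|\le2\eta n+o(n)$. Letting $\eta\to0$ proves Eq.~(\ref{sudler}).

\section{Detailed Balance and the Partition Function}

The factor $F(n)$ was derived for a state containing a definite number of particles. Consider therefore $N$ particles in finitely many states of energies $E_i$, with integer occupations $0\le n_i\le m$. A particle passes from $i$ to $j$ at the rate
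\begin{equation}\label{rate}
W_{ij}\,n_iF(n_j),\qquad W_{ij}e^{-\beta E_i}=W_{ji}e^{-\beta E_j}>0 .
\end{equation}
If this move takes the configuration ${\bf n}$ to ${\bf n}'$, Detailed Balance requires
\begin{equation}\label{db}
\frac{{\rm Prob}({\bf n}')}{{\rm Prob}({\bf n})}=\frac{n_i}{F(n_i-1)}\;\frac{F(n_j)}{n_j+1}\;e^{\beta(E_i-E_j)} .
\end{equation}
As in Ref.~\cite{Kelly}, this is solved by a product,
\begin{equation}\label{w}
{\rm Prob}({\bf n})\propto\prod_iw_{n_i}e^{-\beta E_in_i},\qquad
w_n=\prod_{j=1}^n\frac{F(j-1)}j=\prod_{j=1}^n\left(\frac{\sin jx}{j\sin x}\right)^2 .
\end{equation}
Any two configurations are joined by moves of positive rate, because $F(n)>0$ for integers $n<m$. Hence this is the only stationary state. The grand partition function is then a product over states of the factors
\begin{equation}\label{Z}
Z(y)=\sum_{n=0}^mw_ny^n .
\end{equation}
Since $w_n\le(n!)^{-2}(\sin x)^{-2n}$, this sum converges for every $y$. The distribution function is
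\begin{equation}\label{nbar}
\bar n(y)=\frac{yZ'(y)}{Z(y)} .
\end{equation}

The grand ensemble need not be postulated. Couple one state of energy $E$ to $K$ states of energy zero, and take $N=\lfloor K\bar n(z)\rfloor$, where $z=e^{\beta\mu}$. By Eq.~(\ref{w}), the probability that this state holds $n$ particles is proportional to
\[
w_ny^n\;{\rm Prob}(X_1+\cdots+X_K=N-n),
\]
where the $X_i$ are independent with law $w_jz^j/Z(z)$. This law has finite variance and span one. By the local limit theorem \cite{GK}, $\sqrt K$ times the last factor is uniformly bounded and tends to the same positive constant for each fixed $n$. The limiting law is thus $w_ny^n/Z(y)$, and the mean tends to $\bar n(y)$.

We can now identify the approximation made in Ref.~\cite{AS}. The relation $(n+1)w_{n+1}=F(n)w_n$ gives the exact identity $\bar n=y\langle F(n)\rangle$. The transcendental equation results when $\langle F(n)\rangle$ is replaced by $F(\bar n)$. Calling its solution $n_0$ and putting $t=(n_0+1)x$, we may write it as
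\begin{equation}\label{mf}
y=\frac{n_0}{F(n_0)}=\frac{\sin^2x}{x^2}\left(1-\frac xt\right)\frac{t^2}{\sin^2t}.
\end{equation}
The right side rises from 0 to $\infty$ on $x\le t<\pi$, with positive derivative. The root expanded in Ref.~\cite{AS} is therefore analytic for $y\ge0$. The double pole at $t=\pi$ gives
\begin{equation}\label{sat}
2/\alpha-1-n_0(y)\sim C\,y^{-1/2}\qquad(y\to\infty),\qquad C>0 .
\end{equation}

The partition function belonging to $n_0$ would be $Z_0=\exp\int_0^yn_0(y')\,dy'/y'$, which is analytic along $y\ge0$. Suppose its Taylor coefficients were nonnegative. Such a series, if its radius of convergence is finite, is singular on the positive axis (Pringsheim's theorem), so $Z_0$ would be entire. It would be a polynomial, because $n_0$ is bounded. Then $n_0$ would approach its limit with an error $O(1/y)$, contrary to Eq.~(\ref{sat}). Consequently, \emph{for every $0<\alpha\le1$, Eq.~(\ref{mf}) assigns a negative weight to some occupation number.} A similar defect is known for exclusion statistics \cite{NW}.

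The weights (\ref{w}) are nonnegative, and we may ask whether they also come from the ordinary symmetry types of the permutation group. The criterion is that $\prod_iZ(y_i)$, for any number of states, should have nonnegative coefficients when expanded in Schur functions \cite{Poly}. By the Edrei--Thoma theorem \cite{ET}, this holds if and only if
\begin{equation}
Z(y)=e^{cy}\prod_i\frac{1+c_iy}{1-d_iy},\qquad c,c_i,d_i\ge0,\quad\sum_i(c_i+d_i)<\infty .
\end{equation}
Our $Z$ is entire, so all $d_i$ must vanish. Then $Z$ is a limit of polynomials with negative zeros, and Newton's inequalities make $(n+1)w_{n+1}/w_n$ nonincreasing. Thus $j^{-1}\sin^2jx$ must be nonincreasing for $1\le j\le m$. For irrational $\theta$ this fails between $q_k$ and $q_k+1$ when $k$ is large.

For $\theta=p/q$ with $p\ge2$, so that $q\ge5$, choose $1\le j\le q/2$ with $jp\equiv\pm1$ modulo $q$. Then $jp\ge q-1$, and comparison of $j$ with $q-1$ gives
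\[
\sin^2(\pi p/q)\le p\sin^2(\pi/q).
\]
Since $\sin(\pi p/q)\ge2p/q$, this forces $p\le\pi^2/4$. Hence $p=2$ and $\cos^2(\pi/q)\le1/2$, which contradicts $q\ge5$. For $p=1$ we need $1-2\cos^2(\pi/q)=1-2w_2=\sum c_i^2>0$, so that $q$ is 2 or 3. These two cases give $Z=1+y$ and $Z=(1+y/2)^2$. Therefore \emph{the gas is a nonnegative mixture of permutation symmetry types precisely when $\alpha=1$ or $\alpha=2/3$.}

\section{The Exact Distribution Function}

The function (\ref{nbar}) increases from 0 to $m$, since $y\bar n'(y)$ is the variance of $n$. At low density
\begin{equation}\label{low}
\bar n=y+y^2\cos\pi\alpha+\cdots,\qquad n_0=y+y^2(2x\cot x-1)+\cdots,
\end{equation}
so the two already differ at second order when $0<\alpha<1$. For rational $\alpha$, $\bar n$ is a ratio of polynomials of degree $q-1$. For example,
\begin{equation}
\bar n\big|_{\alpha=1}=\frac y{1+y},\qquad
\bar n\big|_{\alpha=2/3}=\frac{2y}{2+y},\qquad
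\bar n\big|_{\alpha=1/2}=\frac{18y+18y^2+3y^3}{18+18y+9y^2+y^3}.
\end{equation}
The first is the Fermi-Dirac law, which Eq.~(\ref{mf}) does not reproduce. The last replaces the infinite continued fraction given for $\alpha=1/2$ in Ref.~\cite{AS}.

Now let $\alpha$ be irrational and $y\to\infty$. We introduce
\begin{equation}\label{u}
u=\frac{\sqrt y}{2\sin x},\qquad\psi(t)=\int_0^t\ln\frac u\tau\,d\tau,\qquad\phi(t)=\psi(t)-L(t).
\end{equation}
Then $w_ny^n=(S_nu^n/n!)^2$. Stirling's formula and Eq.~(\ref{sudler}) give
\[
\tfrac12\ln(w_ny^n)=\phi(t)+o(n)+O(\ln u)\qquad(n<t\le n+1),
\]
where the term $o(n)$ does not depend on $u$. Since $S_n\le2^n$, the terms of $Z$ with $n\ge6u$ have a bounded sum. Also $\phi(t)<0=\phi(0)$ for $t>eu$. It follows that
\begin{equation}\label{M}
\tfrac12\ln Z=M(u)+o(u),\qquad M(u)=\max_{t\ge0}\phi(t).
\end{equation}
The maximum is attained, since $\phi$ is upper semicontinuous. Let $t_u$ be any maximizer. It tends to infinity with $u$, because $\phi(t)=t\ln u+O(1)$ on bounded intervals.

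The function $\phi(t)$ is affine in $\ln u$ with slope $t$, so $M(u')-M(u)\ge t_u\ln(u'/u)$ for all $u,u'$. The function $\frac12\ln Z$ is convex in $\ln u$ with derivative $\bar n$. Taking difference quotients in Eq.~(\ref{M}), we obtain for each fixed $\kappa>1$
\begin{equation}\label{sand}
t_{u/\kappa}-o(u)\le\bar n\le t_{\kappa u}+o(u).
\end{equation}
It is thus enough to locate $t_u$.

For an upper bound, let $q_k<t_u\le q_{k+1}$. The left derivative of $\phi$ at $t_u$ is nonnegative, and by Eq.~(\ref{L}) it is at most $\ln(u/t_u)+1/q_k$. Hence
\begin{equation}\label{up}
\limsup_{u\to\infty}\,t_u/u\le1 .
\end{equation}

For a lower bound we need the function
\begin{equation}\label{H}
H(s)=\int_1^2\ln^+\frac s\tau\,d\tau=
\begin{cases}s-1-\ln s,&1\le s\le2,\\ 1+\ln(s/4),&s\ge2,\end{cases}
\end{equation}
which increases strictly from 0 to $\infty$. Define $s_b\in[1,\infty]$ by $H(s_b)=b$.

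Suppose that $t_u<u$. Below $u$, the function $\phi$ increases strictly between its jumps. So $t_u$ is a jump point, say $t_u=lq_k<q_{k+1}$. Moreover $u<q_{k+1}$, since otherwise
\[
\phi(q_{k+1})=\psi(q_{k+1})>\psi(t_u)\ge\phi(t_u).
\]
We compare $t_u$ with $t'=\min(u,t_u+q_k)$. Equation (\ref{L}) gives $L(t')-L(t_u)\le\ln q_{k+1}$. On the other hand, $t_u\ge q_k$ gives
\begin{equation}
\psi(t')-\psi(t_u)=q_k\int_1^2\ln^+\frac u{t_u+(\tau-1)q_k}\,d\tau\ \ge\ q_kH(u/t_u).
\end{equation}
Since $\phi(t')\le\phi(t_u)$, we must have $H(u/t_u)\le(\ln q_{k+1})/q_k$. Here $k\to\infty$ with $u$, and so
\begin{equation}\label{lo}
\liminf_{u\to\infty}\,t_u/u\ge1/s_b .
\end{equation}

If $b=0$ the two bounds coincide. If $b>0$ both are attained, as we now show. Restrict $k$ to a subsequence along which $(\ln q_{k+1})/q_k\to b$. Fix $1<s<s_b$ and take $u=sq_k$. For large $k$ we have $t_u\le eu<q_{k+1}$. If $t<q_k$, then $\phi(t)\le\psi(t)<\psi(q_k)=\phi(q_k)$. If $lq_k<t\le(l+1)q_k$ with $l\ge1$ and $t\le eu$, then
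\begin{equation}
\phi(t)-\phi(q_k)\le l\left\{q_kH(s)-\ln\frac{q_{k+1}}{eu}\right\},
\end{equation}
which is negative for large $k$ because $H(s)<b$. Thus $t_u=q_k$. Equation (\ref{sand}), with $\kappa$ close to 1, now shows that the distribution function has plateaus:
\begin{equation}\label{plateau}
\bar n\sim q_k\qquad\text{at } u=sq_k,\quad\text{for every fixed } 1<s<s_b .
\end{equation}

We let $s$ approach either end of its range and combine this with Eqs.~(\ref{sand}), (\ref{up}) and (\ref{lo}). The result, \emph{valid for every irrational $\alpha$}, is
\begin{equation}\label{main}
\limsup_{y\to\infty}\frac{\bar n(y)}{\sqrt y}=\frac1{2\sin(\pi\alpha/2)},\qquad
\liminf_{y\to\infty}\frac{\bar n(y)}{\sqrt y}=\frac1{2s_b\sin(\pi\alpha/2)} .
\end{equation}
Here $s_b=4e^{b-1}$ when $b\ge1-\ln2$. Otherwise $s_b$ is the root of $s-1-\ln s=b$ in $[1,2)$. In particular, $\bar n/\sqrt y$ converges if and only if $b=0$. The approximation $n_0$, which stays below $2/\alpha-1$, misses this behavior entirely.

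The approximation does have a range of validity near the Bose point. Let $\alpha\to0$ at fixed $y$. For $y<1$, both $\bar n$ and $n_0$ tend to $y/(1-y)$, the former because $w_n\le1$ and $w_n\to1$. For $y>1$, Eq.~(\ref{mf}) gives $xn_0\to t_1$, the root of $\sqrt y\sin t=t$ in $(0,\pi)$. This is the unique maximizer on $[0,\pi]$ of
\begin{equation}
\Phi_y(t)=\int_0^t\ln\frac{\sqrt y\,|\sin\tau|}\tau\,d\tau .
\end{equation}
For bounded $nx$, the quantity $\frac x2\ln(w_ny^n)$ is, up to $o(1)$, a Riemann sum for $\Phi_y(nx)$. The integrand has logarithmic singularities at the points $l\pi$, $l\ge1$. The sums converge uniformly once the grid point nearest to each singularity is omitted, and the omitted terms are $x\ln\|2l/\alpha\|+o(1)$. Hence
\begin{equation}\label{ld}
\tfrac x2\ln(w_ny^n)\le\Phi_y(nx)+o(1).
\end{equation}
Equality always holds on compact subsets of $[0,\pi)$. It holds on every bounded interval if $\alpha\ln\|2l/\alpha\|\to0$ for each $l$, as happens when $2/\alpha-\sqrt2$ runs through the integers. Beyond $nx=3\sqrt y$ each term of $Z$ is at most half the preceding one, so the tail can be neglected.

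The difference $\max_{t\ge\pi}\Phi_y(t)-\Phi_y(t_1)$ is continuous in $y$ and negative near $y=1$. It increases strictly to infinity, because $\partial\Phi_y(t)/\partial\ln\sqrt y=t$. Let $y_c$ be its zero. For $1<y<y_c$, the point $t_1$ is the only global maximizer, so by Eq.~(\ref{ld}) the law of $nx$ concentrates there and $\bar n/n_0\to1$. For $y>y_c$, along the sequences just described, the law concentrates beyond $\pi$, and $\liminf\bar n/n_0\ge\pi/t_1>1$. Thus, for $y>1$, the root found in Ref.~\cite{AS} is asymptotically correct below the sharp threshold $y_c$.

\section{The Equation of State}

Consider nonrelativistic particles in a periodic box in $d$ dimensions. Put $\gamma=d/2$ and $\xi=\beta\mu$, and define
\begin{equation}
G_0(\xi)=\bar n(e^\xi),\qquad G_c(\xi)=\frac1{\Gamma(c)}\int_0^\infty\epsilon^{c-1}G_0(\xi-\epsilon)\,d\epsilon\quad(c>0).
\end{equation}
These functions are increasing, and $G_{c+1}'=G_c$. Since $\bar n$ and $\ln Z$ are continuous and decay exponentially in $E$, the sums over momenta converge to integrals for every $\mu$. With $\rho=N/V$ and $\lambda$ the thermal wavelength, we obtain
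\begin{equation}\label{eos}
\rho\lambda^d=G_\gamma(\xi),\qquad\beta P\lambda^d=G_{\gamma+1}(\xi),\qquad U=\gamma PV .
\end{equation}
The function $G_\gamma$ takes every positive value. Hence there is no Bose condensation for any $\alpha>0$, in any dimension. Equation (\ref{low}) gives
\begin{equation}
\frac{PV}{NT}=1-\frac{\cos\pi\alpha}{2^{\gamma+1}}\,\rho\lambda^d+\cdots .
\end{equation}
For $d=2$ this virial coefficient differs from the value $\frac14-\frac12(1-\alpha)^2$ of planar anyons \cite{ASWZ}. From now on we let $T\to0$ at fixed $\rho$, which means $\xi\to\infty$.

First let $\alpha=2p/q$. Then $G_0/m$ is the cumulative distribution of a random variable $X$. Its tails are exponential, because $\bar n$ is rational in $y$. Let $v$ be its variance, and put $\zeta=\xi-\langle X\rangle$. Taylor expansion gives
\begin{equation}
G_c=\frac{m\,\langle\max(\xi-X,0)^c\rangle}{\Gamma(c+1)}
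=\frac{m\,\zeta^c}{\Gamma(c+1)}\left\{1+\frac{c(c-1)v}{2\zeta^2}+O(\zeta^{-3})\right\}.
\end{equation}
Eliminating $\zeta$ from Eq.~(\ref{eos}), we find a Fermi sea:
\begin{equation}\label{rat}
P=\frac{\rho E_*}{\gamma+1}+\frac{v\rho T^2}{2E_*}+O(T^3),\qquad E_*=\frac{E_F}{(q-1)^{2/d}} ,
\end{equation}
where $E_F$ is the Fermi energy of spinless fermions at the same density.

Next let $\alpha$ be irrational. Since $G_0\to\infty$, we have $G_\gamma/\xi^\gamma\to\infty$, and so $T\xi\to0$. The inequality $G_{\gamma+1}(\xi)\le G_{\gamma+1}(0)+\xi G_\gamma(\xi)$ then shows that $P\to0$. The zero temperature pressure is therefore discontinuous at every rational $\alpha$ and continuous at every irrational one.

By Eqs.~(\ref{low}) and (\ref{main}), $G_0\le Ce^{\xi/2}$ on the whole real line. If $b=0$, Eq.~(\ref{main}) and dominated convergence give $G_c\sim2^ce^{\xi/2}/(2\sin x)$. Thus
\begin{equation}\label{two}
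\lim_{T\to0}\frac{PV}{NT}=2\qquad(b=0).
\end{equation}
For $d\ge2$ the specific heat follows by differentiating Eq.~(\ref{eos}):
\begin{equation}
\frac{C_V}N=\gamma(\gamma+1)\frac{G_{\gamma+1}}{G_\gamma}-\gamma^2\frac{G_\gamma}{G_{\gamma-1}}\ \longrightarrow\ d .
\end{equation}
To leading order, the degenerate gas has the pressure and energy of a classical gas at twice its temperature.

The integration over energies might be expected to smooth out the plateaus when $b>0$. We show that it does not, using the standard argument for monotone densities \cite{BGT}. Suppose that $R=PV/NT=G_{\gamma+1}/G_{\gamma+1}'$ has a limit $R_\infty$ in $[0,\infty]$. Then $\xi^{-1}\ln G_{\gamma+1}\to1/R_\infty$. We also have
\[
\frac{G_0(\xi-1)}{\Gamma(\gamma+2)}\le G_{\gamma+1}(\xi)\le C'e^{\xi/2},
\]
so the first relation in Eq.~(\ref{main}) forces $R_\infty=2$.

Call a function $G$ regular if $G(\xi+a)/G(\xi)\to e^{a/2}$ for every $a$. Since $R\to2$, $G_{\gamma+1}$ is regular. Since also $R\to1$ as $\xi\to-\infty$, the function $R$ is bounded, and
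\[
G_{\gamma+1}(\xi-\epsilon)\le e^{-\epsilon/\sup R}\,G_{\gamma+1}(\xi)\qquad(\epsilon\ge0).
\]
Dominated convergence in the identity
\[
G_{\gamma+3/2}(\xi)=\frac1{\sqrt\pi}\int_0^\infty\epsilon^{-1/2}G_{\gamma+1}(\xi-\epsilon)\,d\epsilon
\]
then gives $G_{\gamma+3/2}\sim\sqrt2\,G_{\gamma+1}$. Whether $d$ is even or odd, some $G_j$ with integer $j\ge1$ is therefore regular. For $a>0$, monotonicity gives
\begin{equation}
\frac{G_j(\xi)-G_j(\xi-a)}a\le G_{j-1}(\xi)\le\frac{G_j(\xi+a)-G_j(\xi)}a .
\end{equation}
We divide by $G_j(\xi)$, let $\xi\to\infty$, and then let $a\to0$. This yields $G_{j-1}\sim G_j/2$, so $G_{j-1}$ is regular. After $j$ steps we conclude that $G_0$ is regular, which contradicts Eq.~(\ref{plateau}) if $b>0$.

Hence, \emph{for irrational $\alpha$ and in every dimension, $PV/NT$ has a limit as $T\to0$ if and only if $b=0$, and the limit is then 2.}

\section{Summary}

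We have answered the questions on the partition problem and the thermodynamics raised in Ref.~\cite{AS}. Detailed Balance between configurations determines the partition function (\ref{Z}) and the distribution function (\ref{nbar}) at all energies. The earlier transcendental equation is the mean field form of this solution. It is accurate near the Bose point in the range found in Sec.~IV, but it always implies a negative weight.

At low temperature there are exactly three kinds of behavior. For $\alpha=2p/q$, each state holds at most $q-1$ particles and the gas forms the Fermi sea (\ref{rat}). For irrational $\alpha$ with $b=0$, which includes almost all values, the occupation grows as the square root of the Boltzmann factor and $PV\sim2NT$. For $b>0$, the occupation passes through infinitely many plateaus, oscillating between the two growth laws (\ref{main}), and $PV/NT$ has no limit.

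These are results about a statistics of occupation numbers. Apart from $\alpha=2/3$ and $\alpha=1$ it is not a nonnegative mixture of permutation symmetry types, and its second virial coefficient is not that of planar anyons. Two questions remain. Is there a microscopic system whose transition rates are those of Eq.~(\ref{rate})? The sum $\sum_{n<q}S_n^2$ is the Kashaev invariant of the figure-eight knot \cite{AB}, and $Z$ is the same sum weighted by $u^{2n}/(n!)^2$. Does this lead to the connection with Chern-Simons theory sought in Ref.~\cite{AS}?

\end{document}
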